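\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\wo}{w_\circ}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Short Proofs for Bender--Knuth Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a nonempty convex subset of a Coxeter group $W$. Barkley, Defant, Hodges, Kravitz, and Lee used $\LL$ to define noninvertible Bender--Knuth toggles on $W$. They showed that when $W$ is finite, toggling along any reduced word for the long element maps $W$ onto $\LL$. They also showed that cyclic toggling has no periodic orbit outside $\LL$ when $W$ is right-angled, has type $\widetilde A$ or $\widetilde C$, has a complete Coxeter graph, or has rank at most $3$. We give short proofs of all of these results. The finite case reduces to one telescoping identity, the affine cases to following one particle along a line, and the rank-$3$ case to a maximum principle. Small roots, billiards graphs, and folding are not needed.
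\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sorting Labelings of Posets}
Label the elements of a finite poset bijectively with $1,\ldots,n+1$. Let $\tau_i$ exchange the labels $i$ and $i+1$, unless the element labeled $i$ lies below the element labeled $i+1$. On linear extensions, these operators are the Bender--Knuth involutions, and $\tau_n\cdots\tau_1$ is Sch\"utzenberger's promotion. Defant and Kravitz \cite{DK} proved that $n$ applications of $\tau_n\cdots\tau_1$ turn every labeling into a linear extension. Barkley, Defant, Hodges, Kravitz, and Lee \cite{BDHKL} extended this phenomenon to Coxeter groups, with convex sets in place of sets of linear extensions.

\subsection{Toggles and Billiards in Coxeter Groups}
Let $W$ be a Coxeter group with simple reflections $s_i$ indexed by a finite nonempty set $I$, and let $m(i,k)$ be the order of $s_is_k$. Let $V$ be its standard geometric representation, with the basis of simple roots $\alpha_i$. The \dfn{roots} are the vectors $w\alpha_i$ for $w\in W$ and $i\in I$. For $x=\sum_i x_i\alpha_i$, write $x\geq 0$ if every $x_i\geq 0$, and write $x>0$ if also $x\neq0$. Every root $\beta$ satisfies $\beta>0$ or $\beta<0$. A subset of $W$ is \dfn{convex} if it is an intersection of sets $\{w\in W:w\beta>0\}$ with $\beta$ a root.

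Throughout, $\LL$ is a nonempty convex subset of $W$, possibly infinite. The \dfn{noninvertible Bender--Knuth toggles} $\tau_i\colon W\to W$ are
\[
\tau_i(u)=\begin{cases}u&\text{if $vu^{-1}\alpha_i>0$ for all $v\in\LL$;}\\ s_iu&\text{otherwise.}\end{cases}
\]
An ordering $i_1,\ldots,i_n$ of $I$ determines a Coxeter element $c=s_{i_n}\cdots s_{i_1}$ and an operator $\Pro_c=\tau_{i_n}\cdots\tau_{i_1}$. Repeat the ordering periodically. A sequence $u_0,u_1,\ldots$ with $u_j=\tau_{i_j}(u_{j-1})$ is a \dfn{billiards trajectory}.

The group $W$ is \dfn{futuristic} if, for all $\LL$ and $c$, every periodic point of $\Pro_c$ belongs to $\LL$. This implies that every trajectory reaches $\LL$ when $\LL$ is finite (Lemma~\ref{lem:finiteL}). The group is \dfn{superfuturistic} if every trajectory reaches $\LL$, for all $\LL$ and $c$. Superfuturistic groups are futuristic, since $\LL$ is invariant under the toggles.

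\subsection{Main Results}
We reprove the following results, which are Theorem~1.22, Corollary~1.24, and Theorems~1.14--1.18 of \cite{BDHKL}. When $W$ is finite, $\wo$ denotes its long element.

\begin{theorem}\label{thm:long}
Let $W$ be finite. For every reduced expression $\wo=s_{i_N}\cdots s_{i_1}$, we have
\[\tau_{i_N}\cdots\tau_{i_1}(W)=\LL.\]
\end{theorem}

For finite $W$, let $\MM(c)$ be the least $K$ such that the word $(i_n\cdots i_1)^K$ has a reduced word for $\wo$ as a (not necessarily consecutive) subword.

\begin{corollary}\label{cor:finite}
Finite Coxeter groups are superfuturistic. More precisely, $\MM(c)$ is the least $K$ such that $\Pro_c^K(W)=\LL$ for all $\LL$.
\end{corollary}

\begin{theorem}\label{thm:families}
A Coxeter group is futuristic in each of the following cases:
\begin{enumerate}[(i)]
\item it is affine of type $\widetilde A$ or $\widetilde C$;
\item it is right-angled, in which case it is superfuturistic;
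\item its Coxeter graph is complete;
\item its rank is at most $3$ (this includes $\widetilde G_2$).
\end{enumerate}
\end{theorem}

The only earlier proofs that we know are those in \cite{BDHKL}, from which we take the ideas of separators, strata, and transmitting roots. We prove everything we need about these notions. Our arguments compare with theirs as follows.

Theorem~\ref{thm:long} is deduced there from \cite[Lemma~3.4]{BDHKL}, an induction that compares the separators of two elements and splits into cases according to the sign of a bilinear form. The same rank-two observation underlies our proof. By following a single root backward in time, we replace the comparison and the sign cases with a telescoping sum.

The original proof of Theorem~\ref{thm:families}(i) uses the reducedness of powers of Coxeter elements, an orthogonality theorem for affine trajectories, the conjugacy classes of Coxeter elements, and folding of root systems. Ours treats both types at once and uses none of these.

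The original proofs of (ii)--(iv) use the small roots of Brink and Howlett \cite{BH} and a graph built from them. Our proofs of (ii) and (iii) keep the outline of the originals, including the appeal to the word property in (iii), but dispense with that apparatus. For (iv), the original proof has eight cases, several of which require computing the graph and inspecting its closed walks. We replace these computations with one linear argument that is uniform in the edge labels.

We do not revisit the non-futuristic examples of \cite[Section~10]{BDHKL}.

\subsection{Outline}
Section~\ref{sec:prelim} lists standard facts, and Section~\ref{sec:basics} records the basic properties of toggles. Section~\ref{sec:finite} proves Theorem~\ref{thm:long} and Corollary~\ref{cor:finite}. Sections~\ref{sec:affine}--\ref{sec:rank3} prove the four parts of Theorem~\ref{thm:families} in order.

\section{Preliminaries}\label{sec:prelim}

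For $i\neq k$, put $a_{ik}=2\cos(\pi/m(i,k))$, with $a_{ik}=2$ if $m(i,k)=\infty$. Thus $a_{ik}=0$ if $m(i,k)=2$, and $a_{ik}\geq1$ otherwise. The invariant form on $V$ is given by $B(\alpha_i,\alpha_i)=1$ and $B(\alpha_i,\alpha_k)=-a_{ik}/2$. Let $\ell$ be the length function, and let $W_{p,q}=\langle s_p,s_q\rangle$. We use the following facts from \cite[Section~3.3 and Chapter~4]{BB}.

\begin{enumerate}[(F1)]
\item The reflection $s_i$ changes only the $i$-th coordinate of $x\in V$, replacing it with $-x_i+\sum_{k\neq i}a_{ik}x_k$. It permutes the positive roots other than $\alpha_i$.
\item An element $w$ sends exactly $\ell(w)$ positive roots to negative roots, and $w\alpha_i<0$ if and only if $\ell(ws_i)<\ell(w)$. In particular, if $v\neq u$, then $vu^{-1}\alpha_i<0$ for some $i$. The long element of a finite group sends every positive root to a negative root.
\item Both coordinates of a nonsimple positive root of $W_{p,q}$ are at least $1$. (They have the form $\sin(j\pi/m)/\sin(\pi/m)$ with $0<j<m$ if $m=m(p,q)$ is finite, and they are positive integers otherwise.)
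\item If positive roots $\gamma,\gamma'$ satisfy $B(\gamma,\gamma')\leq-1$, then infinitely many roots are nonnegative linear combinations of $\gamma$ and $\gamma'$.
\item (Tits's word property.) A nonreduced word has a consecutive factor that is either $pp$ or an alternating word $pqp\cdots$ of length $m(p,q)<\infty$ with $p\neq q$.
\end{enumerate}

\section{Mirrors, Windows, and Exits}\label{sec:basics}

\subsection{Separators}
A \dfn{separator} of $u\in W$ is a root $\beta$ such that $u\beta>0$ and $v\beta<0$ for all $v\in\LL$. (Our sign is opposite to that of \cite{BDHKL}.) The set $\Sep(u)$ of separators is finite by (F2). By convexity, it is empty if and only if $u\in\LL$.

Call an index $i$ a \dfn{mirror} at $u$ if $vu^{-1}\alpha_i>0$ for all $v\in\LL$, an \dfn{exit} at $u$ if $vu^{-1}\alpha_i<0$ for all $v\in\LL$, and a \dfn{window} at $u$ otherwise. By (F1), the only roots to which $u$ and $s_iu$ give different signs are $\pm u^{-1}\alpha_i$. So the toggles behave as follows.
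\begin{itemize}
\item If $i$ is a mirror at $u$, then $\tau_i(u)=u$.
\item If $i$ is a window at $u$, then $\tau_i(u)=s_iu$ has the same separators as $u$, and $i$ is a window at $s_iu$.
\item If $i$ is an exit at $u$, then $\tau_i(u)=s_iu$ has the separators of $u$ except $u^{-1}\alpha_i$, and $i$ is a mirror at $s_iu$.
\end{itemize}
In particular, $i$ is never an exit at $\tau_i(u)$, and $\tau_i$ restricts to an involution of $\LL$. If $m(i,k)=2$, then $s_k\alpha_i=\alpha_i$, so $i$ is of the same kind at $u$ and at $s_ku$. Hence $\tau_i$ and $\tau_k$ commute in this case.

\begin{lemma}\label{lem:finiteL}
If $W$ is futuristic and $\LL$ is finite, then every trajectory reaches $\LL$.
\end{lemma}
\begin{proof}
A root whose sign changes along the trajectory either lies in $\pm\Sep(u_0)$ or takes both signs on $\LL$. By (F2), there are finitely many such roots, and an element of $W$ is determined by the signs it gives to the roots. So the $\Pro_c$-orbit of $u_0$ is finite. It therefore contains a periodic point, which lies in $\LL$.
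\end{proof}

\subsection{Strata}
Join $u$ to $s_iu$ whenever $i$ is a window at $u$, and call the connected components of the resulting graph \dfn{strata}. The elements of a stratum all have the same separators. A stratum is \dfn{proper} if it is disjoint from $\LL$. Since a lost separator is never regained, the trajectory of a periodic point outside $\LL$ never uses an exit and stays in one proper stratum. We regard such a trajectory as indexed by $\mathbb Z$.

The following lemma is \cite[Lemma~3.7]{BDHKL}.

\begin{lemma}\label{lem:exit}
Every proper stratum $X$ contains an element $w$ with an exit $k$. The root $\beta=w^{-1}\alpha_k$ is a separator of every element of $X$.
\end{lemma}
\begin{proof}
Fix $v\in\LL$, and choose $w\in X$ minimizing $\ell(vw^{-1})$. By (F2), there is a $k$ with $vw^{-1}\alpha_k<0$, and $\ell(v(s_kw)^{-1})<\ell(vw^{-1})$. The first inequality shows that $k$ is not a mirror at $w$, and the second shows that it is not a window. So $k$ is an exit, which means that $\beta\in\Sep(w)$.
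\end{proof}

\begin{lemma}\label{lem:mirror}
If $\beta\in\Sep(u)$ and $B(u\beta,\alpha_i)\leq-1$, then $i$ is a mirror at $u$.
\end{lemma}
\begin{proof}
Otherwise, for some $v\in\LL$, the element $vu^{-1}$ sends both $u\beta$ and $\alpha_i$ to negative roots. By (F4), it sends infinitely many positive roots to negative roots, contradicting (F2).
\end{proof}

\section{Finite Coxeter Groups}\label{sec:finite}

Let $D(u)=u\,\Sep(u)$. This is the set of positive roots $\gamma$ such that $vu^{-1}\gamma<0$ for all $v\in\LL$.

\begin{lemma}\label{lem:back}
If $\gamma\in D(\tau_i(u))$, then $s_i\gamma-b\alpha_i\in D(u)$ for some $b\geq0$.
\end{lemma}
\begin{proof}
Since $i$ is not an exit at $\tau_i(u)$, we have $\gamma\neq\alpha_i$, so $s_i\gamma>0$. If $\tau_i(u)=s_iu$, take $b=0$. If $\tau_i(u)=u$, let $\gamma'$ be whichever of $\gamma$ and $s_i\gamma$ has the smaller $i$-th coordinate. Then $\gamma'=s_i\gamma-b\alpha_i=\gamma-b'\alpha_i$ with $b,b'\geq0$. For all $v\in\LL$, we have $vu^{-1}\gamma<0$ and $vu^{-1}\alpha_i>0$, so $vu^{-1}\gamma'<0$. Thus $\gamma'\in D(u)$.
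\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The toggles permute $\LL$, so the image contains $\LL$. Let $u_0\in W$, put $u_j=\tau_{i_j}(u_{j-1})$, and suppose that $u_N\notin\LL$. Choose $\gamma_N\in D(u_N)$. Lemma~\ref{lem:back} successively gives roots $\gamma_{j-1}=s_{i_j}\gamma_j-b_j\alpha_{i_j}\in D(u_{j-1})$ with $b_j\geq0$. Hence
\[
\gamma_0=\wo^{-1}\gamma_N-\sum_{j=1}^N b_j\,s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.
\]
By (F2), the root $\wo^{-1}\gamma_N$ is negative, and each $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ is positive because the word is reduced. So $\gamma_0<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
As in \cite[Section~4]{BDHKL}, we use a fact about reduced words that follows from \cite[Corollary~4.1]{Speyer}: by interchanging adjacent commuting letters, one can rearrange $(i_n\cdots i_1)^{\MM(c)}$ so that it ends in a reduced word for $\wo$. Such interchanges do not affect the composition of toggles, so Theorem~\ref{thm:long} gives $\Pro_c^{\MM(c)}(W)=\LL$.

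For minimality, take $\LL=\{\wo\}$. If $\Pro_c^K$ sends the identity to $\wo$, then the steps at which the trajectory moves spell a subword of $(i_n\cdots i_1)^K$ representing $\wo$. This subword contains a reduced word for $\wo$, so $K\geq\MM(c)$.
\end{proof}

\section{Affine Coxeter Groups}\label{sec:affine}

We use the standard permutation models \cite[Sections~8.3 and~8.4]{BB}; see also \cite{EE}. Let $n\geq2$. Color each edge $\{p,p+1\}$ of the line $\mathbb Z$ by $p\bmod n$ in type $\widetilde A_{n-1}$, and by the distance from $p$ to $2n\mathbb Z$ in type $\widetilde C_n$. Adjacent edges have different colors. The group acts faithfully on $\mathbb Z$, with $s_i$ exchanging the endpoints of every edge of color $i$. The usual descent rule says that for every such edge,
\begin{equation}\label{eq:descent}
w\alpha_i>0\quad\Longleftrightarrow\quad w(p)<w(p+1).
\end{equation}
(In type $\widetilde C_n$, we have deleted the multiples of $2n+1$, which are fixed in the model of \cite{BB}, and renumbered the remaining integers.)

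Think of $u\in W$ as placing a \dfn{particle} $x\in\mathbb Z$ at the position $u(x)$. Partially order the particles by setting $x\prec y$ if $v(x)<v(y)$ for all $v\in\LL$. Suppose that $u$ places $x$ and $y$ at the left and right ends of an edge of color $i$. By \eqref{eq:descent} applied to $vu^{-1}$, the index $i$ is a mirror at $u$ if $x\prec y$, an exit if $y\prec x$, and a window otherwise. Therefore, two comparable particles have the same left-to-right order throughout a stratum.

\begin{proof}[Proof of Theorem~\ref{thm:families}(i)]
Suppose that a proper stratum $X$ contains a periodic trajectory. By Lemma~\ref{lem:exit}, there are $w\in X$ and particles $x\prec y$ such that $w$ places $x$ immediately to the right of $y$.

We claim that no $u\in X$ places a particle $z\succ y$ immediately to the right of $y$. Such a $z$ would differ from $x$, so it would lie between $y$ and $x$ at $u$. Being comparable to both, it would also lie between them at $w$, which is impossible. Consequently, $y$ moves right whenever the color of the edge to its right is toggled.

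Let $p$ be the largest position of $y$ along the trajectory. Let $h$ and $i$ be the colors of $\{p-1,p\}$ and $\{p,p+1\}$, respectively. Then $y$ is never at $p$ when $\tau_i$ is applied. So $y$ is not always at $p$, and at some step it arrives there from $p-1$ by means of $\tau_h$. But $\tau_i$ is applied before the next $\tau_h$, and no other toggle can move $y$ away from $p$. This is a contradiction.
\end{proof}

\section{Right-Angled Coxeter Groups}\label{sec:right}

Here $m(i,k)\in\{2,\infty\}$ for all $i\neq k$.

\begin{proof}[Proof of Theorem~\ref{thm:families}(ii)]
Let $X$ be a proper stratum, and take $w,k,\beta$ from Lemma~\ref{lem:exit}. Suppose that $u\in X$ satisfies $u\beta=\alpha_k$, as $w$ does. Then $k$ is an exit at $u$. By Lemma~\ref{lem:mirror}, every window $i$ at $u$ has $m(i,k)=2$, so $s_iu\beta=\alpha_k$. By connectedness, $k$ is an exit at every element of $X$.

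It follows that $\Pro_c$, applied to an element outside $\LL$, uses an exit no later than its application of $\tau_k$. Hence $\Pro_c^{|\Sep(u)|}(u)\in\LL$ for all $u\in W$.
\end{proof}

\section{Coxeter Groups with Complete Coxeter Graphs}\label{sec:complete}

Here $m(i,k)\geq3$ for all $i\neq k$. Let $X$ be a proper stratum, and take $w$ and $\beta$ from Lemma~\ref{lem:exit}.

\begin{lemma}\label{lem:support}
For $u\in X$, the positive root $u\beta$ is either simple or a nonsimple root of some $W_{p,q}$. In the latter case, every window at $u$ belongs to $\{p,q\}$.
\end{lemma}
\begin{proof}
If $u\beta$ is a nonsimple root of $W_{p,q}$ and $i\notin\{p,q\}$, then (F3) gives $B(u\beta,\alpha_i)\leq-(a_{ip}+a_{iq})/2\leq-1$. By Lemma~\ref{lem:mirror}, $i$ is a mirror. This proves the second assertion.

The first assertion holds at $w$. Suppose that it holds at $u$ and that $i$ is a window at $u$. Whether or not $u\beta$ is simple, it is then a root of a subgroup $W_{p,q}$ with $i\in\{p,q\}$. So is $s_iu\beta$. Now use the connectedness of $X$.
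\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(iii)]
Suppose that $X$ contains a periodic trajectory. List the indices of the steps at which it moves during one period. The resulting word represents the identity. It is nonempty because, by (F2), not all indices are mirrors at an element outside $\LL$. So it has one of the factors in (F5).

Suppose that the factor is $pp$. Between these two moves, the trajectory rests at an element $u$ while every other index is toggled. So all indices except $p$ are mirrors at $u$. Since $p$ is a window, some $v\in\LL$ satisfies $vu^{-1}\alpha_i>0$ for all $i$. Then $u=v$ by (F2), a contradiction.

Suppose that the factor is $pqp\cdots$, of length $m=m(p,q)\geq3$, and let $z_0,\ldots,z_m\in X$ be the elements visited. Both $p$ and $q$ are windows at $z_1$ and at $z_2=s_qz_1$. Since the graph is complete, $s_q$ sends no simple root to a simple root, so one of $z_1\beta$ and $z_2\beta$ is nonsimple. By Lemma~\ref{lem:support}, it is a root of $W_{p,q}$, and hence so is $z_0\beta$. But $z_mz_0^{-1}$ is the long element of $W_{p,q}$, so $z_m\beta<0$. This contradicts $\beta\in\Sep(z_m)$.
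\end{proof}

\section{Coxeter Groups of Rank at Most 3}\label{sec:rank3}

A group of rank at most $3$ whose Coxeter graph has at most one edge is finite or right-angled. If there are three edges, the graph is complete. We may therefore assume that $I=\{1,2,3\}$, that $a_{13}=0$, and that $a_{12},a_{23}>0$.

\begin{lemma}\label{lem:sign}
Let $I=\{h,i,k\}$. Suppose that $u\notin\LL$ has no exits and that $i$ is a mirror at $u$. Let $\varphi\in V$ satisfy $v\varphi\leq0$ for all $v\in\LL$, and put $x=u\varphi$. If $x_hx_k\leq0$, then $x_i\leq0$.
\end{lemma}
\begin{proof}
By symmetry, assume that $x_h\geq0\geq x_k$. Since $h$ is not an exit, there is a $v\in\LL$ such that $g=vu^{-1}$ satisfies $g\alpha_h>0$. Also $g\alpha_i>0$, so $g\alpha_k<0$ by (F2). If $x_i>0$, then
\[v\varphi=x_h\,g\alpha_h+x_i\,g\alpha_i+x_k\,g\alpha_k>0,\]
contrary to the hypothesis.
\end{proof}

Suppose now that there is a periodic trajectory outside $\LL$. Between successive applications of $\tau_2$, it applies the commuting toggles $\tau_1$ and $\tau_3$. Put $J_t=\{2\}$ for odd $t$ and $J_t=\{1,3\}$ for even $t$. Grouping the steps gives a periodic sequence $(w_t)_{t\in\mathbb Z}$ in a proper stratum, where $w_t$ is obtained from $w_{t-1}$ by toggling the indices in $J_t$. No $w_t$ has an exit, since the indices in $J_t$ have just been toggled and the others are about to be. Say that the trajectory \dfn{bounces} if, for some $t$, an index in $J_t$ is a mirror at $w_{t-1}$.

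Put $(d_1,d_2,d_3)=(a_{12},1,a_{23})$, and define a periodic sequence of linear functionals on $V$ by
\[\lambda_t(\varphi)=\sum_{i\notin J_t}d_i\,(w_t\varphi)_i=\sum_{i\notin J_t}d_i\,(w_{t-1}\varphi)_i.\]
The two sums agree by (F1). The $\lambda_t$ are the points where the light beam of \cite[Section~11]{BDHKL}, which is based on \cite{McMullen}, meets the walls. Our plan is to rotate a line that separates the beam from $\LL$ until it touches the beam. The next lemma shows that such a line would have to contain the whole beam.

\begin{lemma}\label{lem:max}
Let $\varphi\in V$ satisfy $\lambda_t(\varphi)\geq0$ for all $t$. If the trajectory bounces, assume also that $v\varphi\leq0$ for all $v\in\LL$. Then the numbers $\lambda_t(\varphi)$ are either all positive or all zero.
\end{lemma}
\begin{proof}
Suppose that $\lambda_t(\varphi)=0$, and put $x=w_{t-1}\varphi$ and $x'=w_t\varphi$. Thus $a_{12}x_1+a_{23}x_3=0$ if $t$ is odd, and $x_2=0$ if $t$ is even. In either case, for $i\in J_t$, we have $\sum_{k\neq i}a_{ik}x_k=0$, and the two coordinates of $x$ other than $x_i$ have nonpositive product.

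If $i$ is a window at $w_{t-1}$, then $x_i'=-x_i$ by (F1). If $i$ is a mirror, then $x_i'=x_i\leq0$ by Lemma~\ref{lem:sign}. Therefore
\[\lambda_{t-1}(\varphi)+\lambda_{t+1}(\varphi)=\sum_{i\in J_t}d_i(x_i+x_i')\leq0.\]
Both terms on the left are nonnegative, so both vanish. Induction in both directions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(iv)]
Let $\beta$ be a common separator of the $w_t$. Since $w_t\beta>0$, we have $\lambda_t(\beta)\geq0$ and $\lambda_t(\beta)+\lambda_{t+1}(\beta)>0$. By Lemma~\ref{lem:max}, every $\lambda_t(\beta)$ is positive.

If the trajectory bounces, choose $r$ and $i\in J_r$ so that $i$ is a mirror at $w_{r-1}$. Otherwise, choose any $r$ and any $i\in J_r$. The root $\mu=w_{r-1}^{-1}\alpha_i$ satisfies $\lambda_r(\mu)=0$ and $\lambda_{r-1}(\mu)=d_i>0$. By periodicity, we can define
\[\theta=\min\left\{\frac{\lambda_t(\beta)}{\lambda_t(\mu)}:\lambda_t(\mu)>0\right\}>0\qquad\text{and}\qquad\varphi=\beta-\theta\mu.\]
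Then $\lambda_t(\varphi)\geq0$ for all $t$, with equality for some $t$. If the trajectory bounces, then $v\varphi=v\beta-\theta v\mu\leq0$ for all $v\in\LL$. Lemma~\ref{lem:max} now says that every $\lambda_t(\varphi)$ is zero. However, $\lambda_r(\varphi)=\lambda_r(\beta)>0$. So there is no periodic trajectory outside $\LL$.
\end{proof}

\end{document}
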